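\documentclass{amsart}
\usepackage{amssymb}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\bZ{\mathbb Z}
\def\bK{\overline K}
\def\bO{\overline{\mathcal O}}
\def\hh{\widehat h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\begin{document}
\title[Lehmer's problem for H\'enon maps]{Lehmer's problem for H\'enon maps\\ of Frobenius type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmer's problem has dynamical analogues in which the Weil height is replaced by a canonical height. We treat H\'enon maps, in any even dimension, that degenerate to a Frobenius map at one prime. A non-periodic point of degree $D$ is shown to have canonical height at least $D^{-1/2-o(1)}$. In particular Lehmer's inequality holds for these maps. The exponent $1/2$ is optimal for every such map of the plane.
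\end{abstract}

\maketitle

\section{Introduction, definitions, and main results}

Lehmer's problem asks whether an algebraic number $\alpha$ of degree $D$ and positive Weil height must satisfy
\begin{equation}\label{lehmer}
h(\alpha)\geq c/D
\end{equation}
with an absolute constant $c>0$. Dobrowolski \cite{Dob} proved this up to a power of $\log D$, using the fact that $x\mapsto x^p$ lifts Frobenius. Amoroso and David \cite{AD} extended his theorem to tori. The dynamical Lehmer conjecture \cite[Conjecture 3.25]{Sil} predicts \eqref{lehmer} for the canonical height of any rational function of degree at least two. Habegger and Schmidt \cite{HS1,HS2} obtained the bound $c/D^2$ for certain postcritically finite polynomials. Recently Mello \cite{M1,M2} obtained $D^{-1-o(1)}$ for polynomials that lift Frobenius at one prime, and for elliptic curves with a supersingular prime.

The same question arises for invertible systems, the basic examples being H\'enon maps. Their arithmetic was first studied by Silverman \cite{SilH}, and their canonical heights are due to Kawaguchi \cite{K1,K2} and Lee \cite{Lee}. The known lower bounds for these heights \cite{Ing,M3} concern a fixed number field and a varying map. As far as we know, no lower bound polynomial in the degree of the point has been proved for any H\'enon map. In this paper we prove the analogue of \eqref{lehmer} for H\'enon maps that degenerate to Frobenius at one prime. For such maps of the plane we determine the exact exponent, which is $1/2$.

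\subsection{Main definitions}
Let $K$ be a number field and $v$ a finite place of $K$. We write $\cO$ for the valuation ring of the completion $K_v$, $\pi$ for a uniformizer, $k$ for the residue field, and $p$ for its characteristic. We fix an embedding $\bK\subset\bK_v$. Then $|\ |$ is the $p$-adic absolute value on $\bK_v$, $\bO$ is its valuation ring, and $\|\ \|$ is the maximum norm. The absolute logarithmic Weil height on affine space is denoted by $h$.

Let $x,y$ be two $N$-tuples of indeterminates. Let $F$ be an $N$-tuple of polynomials in $K[x]$ of degree $q\geq 2$ and let $A\in GL_N(K)$. The attached {\it H\'enon map} is the automorphism of ${\mathbb A}^{2N}$ given by
$$f(x,y)=(F(x)-Ay,\ x),\qquad f^{-1}(x,y)=(y,\ A^{-1}(F(y)-x)).$$
For $j\in\bZ$ set $x_j=x\circ f^j$. Thus $f^j=(x_j,x_{j-1})$ and
\begin{equation}\label{rec}
F(x_j)=x_{j+1}+Ax_{j-1}.
\end{equation}

\begin{definition}
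The map $f$ is {\it of Frobenius type} at $v$ if $q$ is a power of $p$, the coefficients of $F$ and $A$ lie in $\cO$, and
$$A\equiv 0,\qquad F(x)\equiv Mx^{(q)}+c_0\pmod\pi$$
for some $M\in GL_N(\cO)$ and $c_0\in\cO^N$. Here $x^{(q)}$ is the tuple of $q$-th powers of the entries of $x$.
\end{definition}

\begin{example}
Let $a,b\in\bZ$ with $a$ even and non-zero. Then the quadratic H\'enon map $(x,y)\mapsto(x^2+b-ay,\,x)$ is of Frobenius type at $2$. More generally $(x^p+b-ay,\,x)$ is of Frobenius type at $v$ whenever $a,b\in K$, $0<|a|<1$, and $|b|\leq1$. A product of maps of Frobenius type at $v$ with the same $q$ is again of Frobenius type.
\end{example}

From now on $f$ is of Frobenius type at $v$. Since $h\circ f^{\pm1}\leq qh+O(1)$, the limits
$$\hh^{\pm}(P)=\lim_{n\to\infty}q^{-n}h(f^{\pm n}P),\qquad P\in\bK^{2N},$$
exist. They satisfy $0\leq\hh^{\pm}\leq h+O(1)$ and $\hh^{\pm}\circ f=q^{\pm1}\hh^{\pm}$. The {\it canonical height} is $\hh=\hh^++\hh^-$. It vanishes at periodic points, and the product $\hh^+\hh^-$ is constant along orbits. The {\it degree} of $P$ is $[K(P):K]$. Finally we set
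$$\gamma=\frac{2N}{2N+1}.$$

\subsection{Main results}
In the statements below $c$ and $C$ are positive constants depending only on $K$, $f$ and $v$, unless we say otherwise.

\begin{theorem}\label{main}
Let $f$ be a H\'enon map of Frobenius type.

1) Every non-periodic point $P\in\bK^{2N}$ of degree $D$ satisfies
$$\hh^+(P)\,\hh^-(P)\geq D^{-1}\exp\big(-C(\log 3D)^{\gamma}\big).$$

2) Every such point satisfies
$$\hh(P)\geq D^{-1/2}\exp\big(-C(\log 3D)^{\gamma}\big).$$
In particular $\hh(P)\geq c/D$.

3) If $N=1$ there are infinitely many non-periodic points $P$ with $\hh(P)\leq CD^{-1/2}$, where $D$ is the degree of $P$. So the exponents of $D$ in the two displayed bounds are optimal.
\end{theorem}

This follows from Propositions \ref{core} and \ref{sharp}. One consequence is that the polynomials generated by the recurrence \eqref{rec} have no small factors, apart from those coming from periodic points.

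\begin{corollary}\label{factors}
Let $N=1$, $\alpha,\beta\in K$, and $n\geq1$. Let $\theta$ be a root of the polynomial $x_n(X,\alpha)-\beta$, which has degree $q^n$. If $(\theta,\alpha)$ is not periodic then
$$[K(\theta):K]\geq q^{\,n-Cn^{2/3}},$$
where $C$ also depends on $\alpha$ and $\beta$.
\end{corollary}

For plane curves in place of points our method loses only a power of a logarithm.

\begin{theorem}\label{curves}
Let $N=1$ and let $X\subset{\mathbb A}^2$ be a curve of degree $d$, defined and irreducible over $K$. Then at most $Cd^2(\log 3d)^2$ points $P\in X(\bK)$ satisfy
$$\hh(P)\leq\frac{c}{d(\log 3d)^2}.$$
\end{theorem}

For qualitative results on periodic and small points on curves, valid for general plane automorphisms, see \cite{DF,GZ}.

\begin{remark}
In view of assertion 3 of Theorem \ref{main}, the strongest form of Lehmer's question for H\'enon maps is whether $\hh^+\hh^-\geq c/D$. We prove this only up to the factor $D^{o(1)}$ in assertion 1. We also prove nothing about maps that are not of Frobenius type, for instance those of Jacobian $\pm1$.
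\end{remark}

\begin{remark}
Let us compare our argument with the one-variable case. Two of its ingredients appear in \cite{M1}, which is the closest earlier work. One is the use of a single prime, with congruences that get deeper along the orbit. The other is the use of monomials in the iterates, with exponents less than $q$. Our comparison of a rank with the length of a thickened scheme, by means of a determinant, follows Amoroso and Viada \cite{AV}.

In one variable the congruences are expressed through resultants, and the determinant is a Vandermonde determinant, so it does not vanish. Neither device is available for $f$. Moreover $f$ has bad reduction at $v$, and the conjugates of $P$ may be non-integral and wildly ramified there. We replace resultants by a bound on lengths that is insensitive to ramification (Proposition \ref{witt}). For non-vanishing, the trivial estimate interpolates $D$ points in degree $D$, whereas we need degree $D^{1/2+o(1)}$. We obtain this from the bad reduction itself, together with the linear form of Kneser's theorem (Lemmas \ref{move}, \ref{grow}, \ref{interp}).
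\end{remark}

Section 2 contains the algebraic and $v$-adic preparation. In Section 3 we apply the product formula and prove the results above.

\section{Heights, windows, and congruences}

Intervals will always be intervals of integers, and Galois orbits will be taken over $K$. We fix a real number $B>0$ and call a point $P$ {\it bounded on} an interval $I$ if $h(x_j(P))\leq B$ for all $j\in I$. Constants, including implied ones, may depend on $K,f,v,B$.

Let $F^*$ be the homogeneous part of degree $q$ of $F$. Since $F^*\equiv Mx^{(q)}$, we have $\|F^*(z)\|=\|z\|^q$ on $\bK_v^N$. In particular $F^*$ vanishes only at the origin.

The first lemma is a form of the height inequalities in \cite{K2,Lee}.

\begin{lemma}\label{height}
There is a constant $C_0$, independent of $B$, such that for all $P\in\bK^{2N}$, $j\in\bZ$, and $n,n'\geq0$,
\begin{align}
h(x_j(P))&\leq q^{-n}h(x_{j+n}(P))+q^{-n'}h(x_{j-n'}(P))+C_0,\label{h1}\\
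h(x_j(P))&\leq q^{j}\hh^+(P)+q^{-j}\hh^-(P)+C_0.\label{h2}
\end{align}
\end{lemma}

{\it Proof}. Let $w$ be a place of $K$, extended to $\bK$. By the Nullstellensatz, $\|F(z)\|_w$ is at least a positive constant times $\|z\|_w^q$ when $\|z\|_w$ is large. For almost all $w$ the two are equal as soon as $\|z\|_w>1$. So by \eqref{rec} there are $R_w\geq1$, almost all equal to $1$, such that the numbers $u_j=\log^+(\|x_j(P)\|_w/R_w)$ satisfy
$$qu_j\leq\max(u_{j-1},u_{j+1})\qquad\text{for all }j.$$
If $u_{j+1}\geq qu_j>0$, this forces $u_{j+2}\geq qu_{j+1}$, and so on. The same holds in the other direction. Hence $u_j\leq q^{-n}u_{j+n}+q^{-n'}u_{j-n'}$. Summing over the places of $K(P)$ gives \eqref{h1}, and letting $n,n'\to\infty$ gives \eqref{h2}. \qed

\medskip

Let $I$ be a finite interval, which we think of as a {\it window} on the orbit. The {\it standard monomials} of $I$ are the products
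$$\prod_{j\in I}x_j^{e_j}\in K[x,y],\qquad e_j\in\{0,\dots,q-1\}^N.$$
Let $V_I$ be their $K$-span. Composition with $f$ carries $V_I$ to $V_{I+1}$. So a window can be translated by replacing the points under consideration with their iterates.

\begin{lemma}\label{windows}
Let $n\geq1$.

1) The space $V_{[-n,n)}$ contains all polynomials of degree $<q^n$, and its elements have degree $<2Nq^n$.

2) The standard monomials of $[0,n)$ lie in $\cO[x,y]$ and have degree $<Nq^n$.

3) Every polynomial in $k[x]$ of degree $<q^n$ is the reduction of an element of $V_{[0,n)}\cap\cO[x,y]$ of degree $<q^n$.
\end{lemma}

{\it Proof}. Let $j\geq0$. By \eqref{rec}, $x_j$ has degree $q^j$ and top part $(F^*)^{\circ j}(x)$. Likewise $x_{-1-j}$ has degree $q^j$ and top part $(A^{-1}F^*)^{\circ j}(y)$. Also $x_j$ has coefficients in $\cO$ and
\begin{equation}\label{red}
x_j\equiv F^{\circ j}(x)\pmod\pi.
\end{equation}
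This gives 2) and the degree bound in 1).

The products $x^e(F^*)^{e'}$, with $e\in\{0,\dots,q-1\}^N$ and $|e|+q|e'|=d$, span the forms of degree $d$ in $x$. Indeed this is clear over $k$, and hence it holds over $K$. Iterating, we find that a form of degree $d<q^n$ is a linear combination of products
$$\prod_{0\leq j<n}\big((F^*)^{\circ j}\big)^{e_j},\qquad e_j\in\{0,\dots,q-1\}^N,\quad \sum_j|e_j|q^j=d.$$
Over $k$, this and \eqref{red} give 3) by induction on the degree. Over $K$ the same argument applies to $A^{-1}F^*$. So every monomial in $x,y$ of degree $<q^n$ is the top part of an element of $V_{[-n,n)}$, and 1) follows by induction on the degree. \qed

\medskip

We now turn to the place $v$. Set
$$\cU=\{(x,y)\in\bK_v^{2N};\ \|y\|\leq\max(1,\|x\|)\},\qquad
\kappa=\frac{[K_v:{\mathbb Q}_p]}{[K:{\mathbb Q}]}.$$

\begin{lemma}\label{region}\

1) We have $f(\cU)\subset\cU$, and $\max(1,\|x_j\|)=\max(1,\|x\|)^{q^j}$ on $\cU$ for $j\geq0$.

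2) There is an integer $n_0\geq1$ such that, whenever $h(x_{-n_0}(P))\leq B$, at least half of the Galois orbit of $P$ lies in $\cU$.
\end{lemma}

{\it Proof}. We have $\|F(z)\|\leq1$ for $\|z\|\leq1$ and $\|F(z)\|=\|z\|^q$ for $\|z\|>1$. This gives 1).

At a point outside $\cU$ we have $\|x_{-1}\|>\max(1,\|x_0\|)$, so
$$\|x_{-2}\|\geq|\pi|^{-1}\|F(x_{-1})-x_0\|=|\pi|^{-1}\|x_{-1}\|^q.$$
Thus its image under $f^{-1}$ is again outside $\cU$, and $\|x_{-1-j}\|\geq|\pi|^{-j}$ for all $j\geq0$. If more than half of the orbit of $P$ lies outside $\cU$, we get
$$h(x_{-1-j}(P))\geq\tfrac12\kappa j\log|\pi|^{-1}.$$
This exceeds $B$ for large $j$, which proves 2). \qed

\medskip

If $q^j$ is a power of $\#k$, the reduction of $F^{\circ j}$ is the composite of $x\mapsto x^{(q^j)}$ with an affine automorphism defined over $k$. These two maps commute and the second has finite order. So we may fix $r\geq1$ such that $Q=q^r$ is a power of $\#k$ and $F^{\circ r}\equiv x^{(Q)}$ mod $\pi$. We set $g=f^r$.

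Let $\xi_0=1$ and let $\xi_1,\dots,\xi_N$ be the entries of $x$. Partition $\cU$ into sets $\cU_0,\dots,\cU_N$ according to the least index $i$ for which $|\xi_i|$ is maximal. On $\cU_i$ the $2N$ functions
$$s=(\xi_l/\xi_i)_{l\neq i},\qquad u=y/\xi_i$$
take values in $\bO$. Let $R_i=\cO[s,u]$ be the polynomial ring they generate and let $\widehat R_i$ be its $\pi$-adic completion. Elements of $\widehat R_i$ define functions $\cU_i\to\bO$. If $G\in\cO[x,y]$ has degree at most $d$, then $G/\xi_i^d\in R_i$.

\begin{lemma}\label{chart}
We have $g(\cU_i)\subset\cU_i$, and composition with $g$ is induced by an $\cO$-algebra endomorphism $\phi$ of $\widehat R_i$. Modulo $\pi$, the map $\phi$ sends $k[s,u]$ into $k[s]$ and is the $Q$-th power map on $k[s]$. In particular
\begin{equation}\label{frob}
\phi(G)\equiv G^Q\pmod\pi\qquad\text{for all }G\in\phi(\widehat R_i).
\end{equation}
\end{lemma}

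{\it Proof}. By \eqref{red} we have $(\xi_l\circ g)/\xi_i^Q\equiv(\xi_l/\xi_i)^Q$ modulo $\pi R_i$ for all $l$. So $g$ preserves the set of indices at which $|\xi_l|$ is maximal. Also $(\xi_i\circ g)/\xi_i^Q\equiv1$ is a unit of $\widehat R_i$. Hence $s\circ g$ and $u\circ g$ have entries in $\widehat R_i$, and $s\circ g\equiv s^{(Q)}$. Finally $u\circ g\equiv F^{\circ(r-1)}(x)/\xi_i^Q$, which has entries in $\cO[s]$. \qed

\begin{definition}
Let $S\subset\cU$ be finite, let $S_i=S\cap\cU_i$, and let $t\geq1$. We set
$$\ell_t(S)=\sum_{i=0}^N\operatorname{length}_{\cO}\Big(\text{image of }R_i\to(\bO/\pi^t\bO)^{S_i}\Big).$$
\end{definition}

These lengths are finite because the values of $s$ and $u$ are integral over $\cO$. The next lemma is an elementary variant of Lech's inequality \cite{Lech}.

\begin{lemma}\label{lech}
For all integers $t,T\geq1$ we have $\ell_{tT}(S)\leq T^{2N+1}\ell_t(S)$.
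\end{lemma}

{\it Proof}. Let $J$ be the kernel of $R_i\to(\bO/\pi^t)^{S_i}$. The elements of $J^T$ vanish modulo $\pi^{tT}$ on $S_i$. So it suffices to show that
$$\operatorname{length}(R_i/J^T)\leq T^{2N+1}\operatorname{length}(R_i/J).$$
Order the monomials of $R_i$ by degree and then lexicographically. For $G\neq0$, let $\operatorname{in}(G)\in\bZ_{\geq0}^{2N+1}$ consist of the exponent of the leading monomial and the $\pi$-adic order of its coefficient. Then $\operatorname{in}(GG')=\operatorname{in}(G)+\operatorname{in}(G')$. Filtering by leading monomials shows that the colength of any ideal $J'$ is the number of vectors outside $\operatorname{in}(J')$.

If $\lfloor e/T\rfloor\in\operatorname{in}(J)$, the integer part being taken in each coordinate, then $e\in\operatorname{in}(J^T)$. The fibers of $e\mapsto\lfloor e/T\rfloor$ have $T^{2N+1}$ elements, and the claim follows. \qed

\medskip

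The point of the following bound is that it does not depend on $m$.

\begin{proposition}\label{witt}
Let $Z\subset\bK^{2N}$ be a Galois orbit with $D$ elements and let $S=Z\cap\cU$. Then for all $t,m\geq1$,
$$\ell_t\Big(\bigcup_{0\leq j<m}g^{2t+j}S\Big)\leq tD.$$
\end{proposition}

{\it Proof}. We use an expansion modelled on the ghost components of Witt vectors. In any $\cO$-algebra,
\begin{equation}\label{power}
\alpha\equiv\beta\pmod\pi\quad\Longrightarrow\quad\alpha^{Q^n}\equiv\beta^{Q^n}\pmod{\pi^{n+1}}.
\end{equation}
Fix $i$. We claim that for each $G\in\widehat R_i$ and $t\geq0$ there are $G_0,\dots,G_{t-1}\in\phi(\widehat R_i)$ with
\begin{equation}\label{ghost}
\phi^{2t}(G)\equiv\sum_{l<t}\pi^lG_l^{Q^{t-1-l}}\pmod{\pi^t}.
\end{equation}
For $t=0$ there is nothing to prove. Applying $\phi$ to \eqref{ghost} and using \eqref{frob} and \eqref{power}, we get
$$\phi^{2t+1}(G)=\sum_{l<t}\pi^lG_l^{Q^{t-l}}+\pi^tG'$$
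with $G'\in\widehat R_i$. A second application of $\phi$ gives the claim for $t+1$, with the elements $\phi(G_0),\dots,\phi(G_{t-1}),\phi(G')$.

Let $z\in S_i$ and $j\geq0$. By \eqref{frob} we have $G_l(g^jz)\equiv G_l(z)^{Q^j}$ mod $\pi$. So \eqref{power} and \eqref{ghost} give
\begin{equation}\label{values}
G(g^{2t+j}z)\equiv\sum_{l<t}\pi^lG_l(z)^{Q^{j+t-1-l}}\pmod{\pi^t}.
\end{equation}
The set $S_i$ is stable under ${\rm Gal}(\bK_v/K_v)$. The image $E$ of $\widehat R_i$ in $\bO^{S_i}$ consists of Galois equivariant functions, so it is a free $\cO$-module of rank at most $\#S_i$. By \eqref{power}, the right side of \eqref{values} is determined modulo $\pi^t$, for all $z$ and $j$ at once, by the classes of $G_0,\dots,G_{t-1}$ in $E/\pi E$.

Hence the elements of $R_i$ induce at most $(\#k)^{t\#S_i}$ functions from $\bigcup_jg^{2t+j}S_i$ to $\bO/\pi^t$. The module of these functions therefore has length at most $t\#S_i$. We conclude by summing over $i$. \qed

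\section{Points of small height}

The lower bounds in Theorem \ref{main} will be deduced from the following statement about the recurrence \eqref{rec}.

\begin{proposition}\label{core}
If a non-periodic point of degree $D$ is bounded on an interval $I$, then
$$\#I\leq\log_qD+O\big((\log 3D)^{\gamma}\big).$$
\end{proposition}

Its proof takes four lemmas. For a non-empty finite Galois stable set $Y\subset\bK^{2N}$, let $H(Y,I)$ be the rank of the matrix of values of the standard monomials of $I$ at the points of $Y$. By Galois descent, this is also the $K$-dimension of the space of restrictions to $Y$ of elements of $V_I$.

\begin{lemma}\label{det}
There is a constant $C_1$ with the following property. Let $n\geq1$ and let $Y$ be a non-empty finite Galois stable set of points bounded on $[0,n]$. Let $S\subset Y\cap\cU$ contain at least half of every Galois orbit in $Y$. Then for all $t\geq1$,
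$$H(Y,[0,n))\leq C_1\Big(1+\frac nt\Big)^{2N}\,\frac{\ell_t(S)}{t}.$$
\end{lemma}

{\it Proof}. Write $H=H(Y,[0,n))$. Choose standard monomials $G_1,\dots,G_H$ and points $z_1,\dots,z_H\in Y$ with $\Delta=\det(G_l(z_{l'}))\neq0$. Let $L/K$ be a finite Galois extension over which the points of $Y$ are defined. For a place $w$ of $L$ put
$$\Pi_w(z)=\prod_{j=0}^n\max(1,\|x_j(z)\|_w)^{Nq}.$$
Then $|\Delta|_w\leq\prod_l\Pi_w(z_l)$, with an extra factor $H!$ if $w$ is archimedean.

We improve this estimate above $v$. Write $\Pi$ for $\Pi_w$ at our fixed absolute value. Let $T\geq1$ be an integer, let $d=Nq^n$, and let $\Lambda$ be the free $\cO$-module spanned by $G_1,\dots,G_H$. By Lemma \ref{windows}, $G/\xi_i^d\in R_i$ for $G\in\Lambda$. Let $\Lambda'$ consist of those $G\in\Lambda$ for which $G/\xi_i^d$ vanishes modulo $\pi^{tT}$ on $S_i$ for every $i$. By Lemma \ref{lech},
$$\operatorname{length}(\Lambda/\Lambda')\leq\ell_{tT}(S)\leq T^{2N+1}\ell_t(S).$$
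For $G\in\Lambda'$ we have $|G(z)|\leq\Pi(z)$ at every $z\in Y$. For $z\in S$, Lemma \ref{region} gives the better bound
$$|G(z)|\leq|\pi|^{tT}\max(1,\|x_n(z)\|)^N\leq|\pi|^{tT}\Pi(z).$$

Let $\sigma\in{\rm Gal}(L/K)$ and let $H_\sigma$ be the number of $l$ with $\sigma z_l\in S$. Form the determinant of the values of a basis of $\Lambda'$ at the points $\sigma z_l$. Its absolute value is $|\pi|^{\operatorname{length}(\Lambda/\Lambda')}|\sigma\Delta|$. Hence
$$|\sigma\Delta|\leq|\pi|^{\,tTH_\sigma-T^{2N+1}\ell_t(S)}\prod_l\Pi(\sigma z_l).$$
The mean of $H_\sigma$ over $\sigma$ is at least $H/2$. In the normalized product formula for $\Delta$, the places above $v$ contribute $\kappa$ times the mean of $\log|\sigma\Delta|$. Therefore
$$\kappa\log|\pi|^{-1}\cdot\Big(\frac{tTH}{2}-T^{2N+1}\ell_t(S)\Big)\leq H\log H+Nq(n+1)BH.$$
Since $H\leq q^{Nn}$, we get $tTH/2-T^{2N+1}\ell_t(S)\leq CnH$ for a constant $C>0$. For $T=\lceil4Cn/t\rceil$ this yields $H\leq4T^{2N}\ell_t(S)/t$. \qed

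\medskip

The next lemma says that a window of small rank can be prolonged to the right at little cost.

\begin{lemma}\label{move}
There is a constant $C_2\geq1$ with the following property. Let $a<b\leq b'$ and $a+r<b'$. Let $Z$ be a non-empty finite Galois stable set of points bounded on $[a-n_0,b']$. If $H(Z,[a,b))<q^{b-a}$, then
$$H(Z,[a+r,b'))\leq C_2\,(b'-a)^{2N}H(Z,[a,b)).$$
\end{lemma}

{\it Proof}. After a translation we may assume $a=0$. Put $H=H(Z,[0,b))$ and $d=q^b-1$, so that $H\leq d$. By Lemma \ref{region}, the set $S=Z\cap\cU$ contains at least half of every Galois orbit in $Z$.

Fix $i$ with $S_i\neq\emptyset$. Let $W_j\subset(\bO/\pi)^{S_i}$ be the image of the polynomials in $k[s]$ of degree at most $j$. Consider the functions $G/\xi_i^d$ on $S_i$, for $G\in V_{[0,b)}\cap\cO[x,y]$ of degree at most $d$. They generate a free $\cO$-module of rank at most $H$. By assertion 3 of Lemma \ref{windows}, the image of this module in $(\bO/\pi)^{S_i}$ contains $W_d$. Hence $\dim_kW_d\leq H\leq d$.

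The chain $W_0\subset W_1\subset\cdots$ starts in dimension $1$ and increases strictly until it becomes constant. So $W_d$ is the image of all of $k[s]$. By Lemma \ref{chart}, composition with $g$ carries $k[s,u]$ into $k[s]$, and therefore
$$\ell_1(gS)\leq(N+1)H.$$
Now apply Lemma \ref{det} to $gS\subset gZ$, with $t=1$ and $n=b'-r$. \qed

\medskip

We will use the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}, which reads as follows. Let $L/K$ be a finite separable extension and let $W,W'$ be non-zero $K$-subspaces of $L$. Let $WW'$ be the span of their products, and let $L'$ be the subfield $\{z\in L;\ zWW'\subset WW'\}$. Then
$$\dim_K WW'\geq\dim_K W+\dim_K W'-\dim_K L'.$$

\begin{lemma}\label{grow}
Let $Z$ be a Galois orbit with $D$ elements. Let $b-a$ be even and positive, and let $\rho\geq0$ be an integer. Then
$$H(Z,[a-\rho,b+\rho))\geq\min\Big(D,\ \frac{q^{\rho}}{4N}H(Z,[a,b))\Big).$$
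\end{lemma}

{\it Proof}. We may assume that $[a,b)=[-n,n)$ and that $q^\rho\geq2N$. Let $P\in Z$, let $L=K(P)$, and let $W\subset L$ be the space of values of $V_{[-n,n)}$ at $P$. Then $\dim W=H(Z,[-n,n))$. Also $W$ contains $1$ and the coordinates of $P$.

Suppose $j\geq1$ and $W^{j+1}\neq L$, and let $L'$ be the stabilizer field of $W^{j+1}$. Then $L'\neq L$, so $W\not\subset L'$ and $\dim L'W\geq2\dim L'$. Kneser's theorem, applied to $W^j$ and $L'W$, gives
$$\dim W^{j+1}\geq\dim W^j+\dim L'W-\dim L'\geq\dim W^j+\tfrac12\dim W.$$
Thus $\dim W^j\geq\min(D,\frac{j+1}2\dim W)$ for all $j\geq1$. Take $j=\lfloor q^\rho/2N\rfloor$. By Lemma \ref{windows}, a product of $j$ elements of $V_{[-n,n)}$ has degree $<q^{n+\rho}$, so it lies in $V_{[-n-\rho,n+\rho)}$. The lemma follows. \qed

\medskip

From now on we write $\lambda=\log 3D$.

\begin{lemma}\label{interp}
For every sufficiently large $D$ there is a positive integer
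$$\mu\leq\tfrac12\log_qD+O(\lambda^\gamma)$$
with the following property. If $Z$ is a Galois orbit of $D$ points bounded on $[-\mu-r-n_0,\mu]$, then $H(Z,[-\mu,\mu))=D$.
\end{lemma}

{\it Proof}. Let $\tau$ be the least even integer $\geq\lambda^\gamma$, and set
$$\rho=\tau-r,\qquad\Theta=4Nq^rC_2(2\lambda)^{2N}.$$
For large $D$ we have $\rho\geq1$ and $\log_q\Theta\leq\tau/2$. Let $i_0$ be the least integer with $(q^\tau/\Theta)^{i_0}>D$, and define $\mu$ by $2\mu=i_0\tau+2\rho$. Since $\gamma\geq2/3$,
$$i_0\tau\leq\tau+\frac{\log_qD}{1-\tau^{-1}\log_q\Theta}=\log_qD+O(\lambda^\gamma).$$
So $\mu$ has the required size, and $2\mu+r\leq2\lambda$ for large $D$.

Translate $[-\mu,\mu)$ to $[-i_0\tau-\rho,\rho)$. Then the points of $Z$ are bounded on $[-(i_0+1)\tau-n_0,\rho]$. Assume that $H(Z,[-i_0\tau-\rho,\rho))<D$, and put $\eta_i=H(Z,[-i\tau,0))$. For $1\leq i\leq i_0$, Lemma \ref{grow} gives
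$$H(Z,[-i\tau-\rho,\rho))\geq q^\rho\eta_i/4N.$$
Apply Lemma \ref{move} with $a=-(i+1)\tau$, $b=0$, $b'=\rho$. Here $a+r=-i\tau-\rho$ and $b'-a\leq2\lambda$. We find that
$$\eta_{i+1}\geq q^{(i+1)\tau}\qquad\text{or}\qquad\eta_{i+1}\geq(q^\tau/\Theta)\,\eta_i.$$
Since $\eta_1\geq1$, induction gives $\eta_{i+1}\geq(q^\tau/\Theta)^i$ for $i\leq i_0$. Hence $\eta_{i_0+1}>D$, which is impossible because $Z$ has $D$ points. \qed

\medskip

{\it Proof of Proposition \ref{core}}. Let $P$ be the point. Its iterates are distinct and have degree $D$, so Northcott's theorem settles the case of bounded $D$. Let $D$ be large and let $\mu$ be as in Lemma \ref{interp}. Set
$$m=\lceil C_3\lambda^\gamma\rceil,\qquad\nu=2Nq^\mu,$$
where the constant $C_3\geq1$ will be chosen at the end. Let $n$ be the least integer with $q^n>mQ^m\nu$. Then $\mu\leq n\leq\mu+O(m)$, with an implied constant independent of $C_3$. Put $n_1=n+2rm+n_0$. Once $C_3$ is fixed, $2n_1+1\leq\log_qD+O(\lambda^\gamma)$. Since we may replace $P$ by an iterate, it suffices to show that $P$ is not bounded on $[-n_1,n_1]$. Assume that it is.

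Let $Z$ be the Galois orbit of $P$ and let $Y=\bigcup_{0\leq j<m}g^jZ$. The orbits $g^jZ$ are pairwise disjoint. Indeed, $g^jP=\sigma P$ with $j\neq0$ would give $g^{jl}P=\sigma^lP$ for all $l$, and $P$ would be periodic. So $\#Y=mD$.

{\it Claim.} $H(Y,[-n,n))=mD$.

By Lemmas \ref{interp} and \ref{windows}, polynomials over $\bK$ of degree $<\nu$ take arbitrary values on $Z$. Let $z\notin Z$. Choose a polynomial $G$ of degree one that vanishes at $z$ and at no point of $Z$. Choose $G'$ of degree $<\nu$ equal to $1/G$ on $Z$. Then $1-GG'$ vanishes on $Z$ and not at $z$.

Composing with $g^{-j}$, we obtain both kinds of polynomials for $g^jZ$, in degree at most $Q^m\nu$. Given $z\in Y$, we multiply $m$ of them, one for each orbit. This gives a polynomial of degree at most $mQ^m\nu<q^n$ that vanishes on $Y\setminus\{z\}$ and not at $z$. The claim now follows from Lemma \ref{windows}.

Let $Z'=f^{-n-2rm}Z$ and $S'=Z'\cap\cU$. By Lemma \ref{region}, $S'$ contains at least half of $Z'$. Consider
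$$S=\bigcup_{0\leq j<m}g^{2m+j}S'\ \subset\ \bigcup_{0\leq j<m}g^{2m+j}Z'=f^{-n}Y.$$
Proposition \ref{witt} gives $\ell_m(S)\leq mD$. The points of $f^{-n}Y$ are bounded on $[0,2n]$, so the Claim and Lemma \ref{det}, with $t=m$, give
$$mD=H(f^{-n}Y,[0,2n))\leq C_1(1+2n/m)^{2N}D.$$
Since $n=O(\lambda+m)$ and $m\geq\lambda^\gamma$, we have $1+2n/m=O(\lambda^{1-\gamma})$. As $2N(1-\gamma)=\gamma$, it follows that $m\leq C_4\lambda^\gamma$, with $C_4$ independent of $C_3$. Choosing $C_3>C_4$ gives a contradiction. \qed

\medskip

{\it Proof of assertions 1 and 2 of Theorem \ref{main}}. Take $B=C_0+2$. By \eqref{h2}, the point $P$ is bounded on the interval of all $j$ with
$$\log_q\hh^-(P)\leq j\leq-\log_q\hh^+(P).$$
By Proposition \ref{core} this interval is finite, so both heights are positive. It has at least $-\log_q(\hh^+(P)\hh^-(P))-1$ elements, and the same proposition gives assertion 1. Assertion 2 follows because $\hh\geq2(\hh^+\hh^-)^{1/2}$ and $\gamma<1$. \qed

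\begin{proposition}\label{sharp}
Let $N=1$, $\alpha,\beta\in K$, and $n\geq1$. Let $\theta$ be a root of $x_n(X,\alpha)-\beta$ and put $P=(\theta,\alpha)$. Then the following hold, with implied constants that also depend on $\alpha$ and $\beta$.

1) The degree of $P$ is at most $q^n$, and $h(x_j(P))=O(1)$ for $-1\leq j\leq n$.

2) $\hh(f^{\lfloor n/2\rfloor}P)=O(q^{-n/2})$.

3) If $|\alpha|\leq1<|\beta|$ then $P$ is not periodic.
\end{proposition}

{\it Proof}. The polynomial has degree $q^n$, and $x_{-1}(P)=\alpha$, $x_n(P)=\beta$. So 1) follows from \eqref{h1}. It implies that $\hh^-(P)$ and $\hh^+(f^nP)$ are bounded, which gives 2). In case 3) we have $P\in\cU$ and $|x_n(P)|>1$, so $|x_j(P)|\to\infty$ by Lemma \ref{region}. \qed

\medskip

Take $|\alpha|\leq1<|\beta|$ and let $n$ vary. We get non-periodic points of degree $D\leq q^n$ whose heights are positive and $O(q^{-n/2})$. This proves assertion 3 of Theorem \ref{main}. For arbitrary $\alpha,\beta$ and non-periodic $P$, Proposition \ref{core} and assertion 1 above give $n\leq\log_qD+O(n^{2/3})$. This is Corollary \ref{factors}.

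\medskip

{\it Proof of Theorem \ref{curves}}. For $N=1$ the top parts of the standard monomials are, up to scalars, the distinct monomials in $x,y$. So the standard monomials form a basis of $K[x,y]$, which is permuted by $f$. Moreover the degree of a polynomial is the largest degree of a standard monomial occurring in it. The same is then true in each coordinate system $(x_j,x_{j-1})$.

Let $G\in K[x,y]$ be an irreducible equation of $X$, and let $[a,b)$ be the smallest interval with $G\in V_{[a,b)}$. Then $x_a$ occurs in $G$, and $|a|,|b|\leq1+\log_qd$. Let $b'\geq b$ be minimal such that $b'-a-r$ is a positive even number $2\mu$ and
$$\tfrac12q^{2\mu}>C_2(b'-a)^2q^{b-a},$$
where $C_2$ corresponds to $B=C_0+2$. Then $q^{b'-b}=O((\log3d)^2)$. Hence
\begin{equation}\label{range}
q^{|j|}=O(d(\log3d)^2)\qquad\text{for }j\in[a-n_0,b'].
\end{equation}
By \eqref{h2}, if $c$ is small enough, all points counted in the theorem are bounded on $[a-n_0,b']$.

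Let $Z$ be any non-empty finite Galois stable set of such points. Since $G$ vanishes on $Z$ and $\dim V_{[a,b)}=q^{b-a}$, we have $H(Z,[a,b))<q^{b-a}$. Lemma \ref{move} then gives
$$H(Z,[a+r,b'))<\tfrac12q^{2\mu}.$$
Put $j=b'-\mu$. By Lemma \ref{windows}, the space $V_{[a+r,b')}$ contains all polynomials of degree $<q^\mu$ in $(x_j,x_{j-1})$. These form a space of dimension greater than $\frac12q^{2\mu}$, so one of them, $G'\neq0$, vanishes on $Z$.

In the same coordinates $x_a$ has degree $q^{\mu+r-1}\geq q^\mu$. So $G$ has larger degree than $G'$ there, and the two are coprime. In the original coordinates $G'$ has degree $O(d(\log3d)^2)$, by \eqref{range}. B\'ezout's theorem gives $\#Z=O(d^2(\log3d)^2)$. \qed

\end{document}
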